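\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Triple lines and the Shen--Yin theorem]{Triple lines, rational curves in cubic fourfolds, and the Shen--Yin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Yin conjectured a sheaf/cycle correspondence for the $K3$ category of a cubic $4$-fold, and proved it for sheaves supported on nonsingular rational curves of degree at most $4$.

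We give a simpler proof of their theorem, which uses neither nodal hyperplane sections nor the decomposition of the Chow group of the Fano variety of lines. Lines, conics, and twisted cubics are handled by three kinds of plane sections, and quartics by the intermediate Jacobian of a nonsingular cubic $3$-fold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Sheaves and one-cycles}
This note gives a short proof of the theorem of Shen and Yin \cite{SY} on low degree rational curves in cubic $4$-folds. We begin with their setting.

Let $Y\subset\BP^5$ be a nonsingular cubic $4$-fold, $h$ its hyperplane class, and $F$ its Fano variety of lines. Kuznetsov's $K3$ category \cite{Kuz} is
\[
\CA_Y=\langle\CO_Y,\CO_Y(1),\CO_Y(2)\rangle^\perp\subset D^b(Y).
\]
We write $\iota^*:D^b(Y)\to\CA_Y$ for the left adjoint of the inclusion, and we put $d(\CF)=\frac12\dim\Ext^1(\CF,\CF)$ for $\CF\in\CA_Y$.

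Choose a uniruled divisor $D\subset F$. A line is \emph{special} if, as a point of $F$, it is rationally equivalent to a point of $D$. A line $l$ is \emph{canonical} if $3[l]=h^3$ in $\CH_1(Y)$. The subset $S_i(Y)\subset\CH_1(Y)$ consists of all classes
\[
[l_1]+\dots+[l_i]+m[l_0]
\]
with $l_1,\dots,l_i$ special, $l_0$ canonical, and $m\in\BZ$.\footnote{By \cite[Lemmas 1.1 and 1.2]{SY}, the choices of $D$ and $l_0$ do not matter. We do not use these lemmas. Our proof applies to every $D$ and constructs a line $l_0$.}

Shen and Yin conjectured that $c_3(\CF)\in S_{d(\CF)}(Y)$ for all $\CF\in\CA_Y$. The model is O'Grady's conjecture for $K3$ surfaces \cite{OG}, whose proof was completed in~\cite{SYZ}.

\subsection{Rational curves}
The result to be proved is the following.

\begin{thm}[{\cite[Theorem 0.4]{SY}}]\label{main}
Let $Y$ be a nonsingular cubic $4$-fold and $C\subset Y$ a nonsingular connected rational curve of degree $e\leq4$. Every coherent sheaf $\CE$ with reduced support $C$ satisfies
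\[
c_3(\iota^*\CE)\in S_{d(\iota^*\CE)}(Y).
\]
\end{thm}

If $\CE$ has multiplicity $r$ along $C$, the class in question is $2r[C]$ modulo~$h^3$. The proof in \cite{SY} first locates $[C]$ in the filtration, and then uses that each $S_i(Y)$ is stable under multiplication by all integers \cite[Proposition~1.6]{SY}. This stability is the hard step. It requires a uniruled divisor over an elliptic surface, built from $4$-nodal hyperplane sections. It also requires a description of the canonical lines, obtained from $5$-nodal sections and the Shen--Vial decomposition of $\CH_0(F)$ \cite{SV}.

Two observations allow us to omit that step.
\begin{enumerate}
\item[(a)] The number $d(\iota^*\CE)$ grows at least quadratically in $r$, while adding $r$ classes raises the level in the filtration only linearly. So it is enough to locate $2[C]$, and also $4[C]$ if $C$ is a line.
\item[(b)] Modulo a canonical line, the classes of lines form a set stable under multiplication by $-2$ and by $-1$. The first operation comes from tangent planes. The second exists because \emph{every line meets a triple line}, that is, a line $t$ such that $3t$ is a plane section of $Y$.
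\end{enumerate}
After this, the geometric arguments use only that $D$ is ample, which is automatic for very general $Y$. Uniruledness enters once, when we specialize to an arbitrary cubic. By deforming $Y$ together with $C$, we also avoid the irreducibility theorem of Coskun and Starr \cite{CS}. We do not recover the stability of $S_i(Y)$ under all integers, which is of independent interest.

\subsection{Earlier work}
No result of \cite{SY} is assumed below, but several of its ideas are retained: the estimate by the Mukai pairing, specialization, triangles with two sides in $D$, and the use of the intermediate Jacobian for quartics. For the triangles, the Hodge index theorem replaces the computation of intersection numbers.

The tangent plane construction is Voisin's self-map of $F$ \cite{V0}, and the expression of a twisted cubic by two lines is used in \cite[Proposition~4.8]{V2}. Moving a point into a divisor along rational curves is an argument of Charles and Pacienza \cite{CP}. The triple lines of a general cubic are known to form a surface, studied in depth by Gounelas and Kouvidakis \cite{GK}. It is also known to be a constant cycle surface; see \cite[Section~1.3]{Hua}, where this is credited to Shen and Yin. We prove directly the little that we need about it. What we add is its use in (b), together with (a).

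\subsection{Conventions}
The ground field is $\BC$, and Chow groups have integer coefficients. Statements of \cite{SY} are numbered as in the preprint of December~2017.

\section{Lines and the filtration}\label{seclines}

In Sections \ref{sectriple} and \ref{secplane}, the nonsingular cubic $Y$ is assumed to contain no plane, and $D\subset F$ is any effective ample divisor. Every plane $\Pi\subset\BP^5$ then cuts out a cycle $\Pi\cdot Y$ of class $h^3$. In particular, triple lines are canonical.

\subsection{Triple lines}\label{sectriple}

\begin{lem}\label{triple}
There is an irreducible closed surface $\Sigma\subset F$ consisting of triple lines. Its members have the same class in $\CH_1(Y)$, and every line in~$Y$ meets one of them.
\end{lem}

\begin{proof}
For any cubic form $f$ on $\BP^5$, let $\Sigma_f$ be the set of lines $t$ lying in a plane $\Pi$ such that $f|_\Pi$ is a scalar multiple of the cube of an equation of $t$. Since the variety of flags $t\subset\Pi$ is projective, the sets $\Sigma_f$ are closed and the condition $\dim\Sigma_f\geq2$ is Zariski closed in $f$. To prove it for all $f$, we may thus restrict to a Euclidean neighborhood of
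\[
f_0=x_2^3+x_0^2x_3+x_0x_1x_4+x_1^2x_5.
\]
Take a linear form $a_2$ in $x_0,x_1$ and linear forms $a_3,a_4,a_5$ in $x_0,x_1,x_2$. Let $\Pi$ be the image of
\[
(x_0:x_1:x_2)\mapsto(x_0:x_1:x_2+a_2:a_3:a_4:a_5),
\]
and let $t$ be the image of $\{x_2=0\}$. The condition $f|_\Pi\in\BC x_2^3$ imposes $9$ equations on the $11$ coefficients of the $a_j$. For $f=f_0$ the origin is a solution, and the differential of the equations there is the surjective map
\[
(a_2,a_3,a_4,a_5)\mapsto3a_2x_2^2+a_3x_0^2+a_4x_0x_1+a_5x_1^2\pmod{\BC x_2^3}.
\]
This map is injective on the directions which fix $t$, namely those with $a_2=0$ and $a_3,a_4,a_5\in\BC x_2$. By the implicit function theorem, for $f$ near $f_0$ the solutions near the origin form a surface which is immersed in the Grassmannian of lines. Hence $\dim\Sigma_f\geq2$ for all $f$, and $\Sigma$ exists.

Any two points of $\Sigma$ lie in the image of a nonsingular connected projective curve $\Gamma\to\Sigma$. The induced homomorphism $\mathrm{Pic}^0(\Gamma)\to\CH_1(Y)$ is killed by~$3$, because $3[t]=h^3$ for all $t\in\Sigma$. As $\mathrm{Pic}^0(\Gamma)$ is divisible, the homomorphism is zero.

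Finally, the only irreducible surface with a $2$-dimensional family of lines is a plane. So the members of $\Sigma$ sweep out a divisor in $Y$. It is ample since $\mathrm{Pic}(Y)=\BZ h$, and therefore meets every line.
\end{proof}

As $D$ is ample, we can fix $l_0\in\Sigma\cap D$. We write $\equiv$ for congruence modulo $\BZ[l_0]$ in $\CH_1(Y)$, so that $h^3\equiv0$ and $[t]\equiv0$ for all $t\in\Sigma$. Let $S_i(D)\subset\CH_1(Y)$ be the set of classes congruent to a sum of $i$ lines belonging to $D$. Then
\begin{equation}\label{add}
S_i(D)+S_j(D)\subset S_{i+j}(D),\qquad S_i(D)\subset S_{i+1}(D).
\end{equation}
If $D$ is the uniruled divisor defining $S_i(Y)$, then $S_i(D)\subset S_i(Y)$.

\subsection{Three plane sections}\label{secplane}

\begin{prop}\label{planes}
Let $l\subset Y$ be any line.
\begin{enumerate}
\item[(a)] There is a line $l'$ with $[l']\equiv-[l]$.
\item[(b)] There is a line $l''$ with $[l'']\equiv-2[l]$.
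\item[(c)] There are lines $l_1,l_2\in D$ with $[l_1]+[l_2]\equiv-[l]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $t\in\Sigma$ meeting $l$. If $t=l$, take $l'=l$. Otherwise the plane spanned by $l$ and $t$ cuts out $l+t+l'$ for some line $l'$.

(b) Take coordinates with $l=\{x_2=\dots=x_5=0\}$, and let $q_j$ be the restriction to $l$ of the $j$-th partial derivative of the equation of $Y$. The plane spanned by $l$ and $(0:0:c_2:\dots:c_5)$ cuts out a cycle of the form $2l+l''$ exactly when $\sum c_jq_j=0$. Since $Y$ is nonsingular, the four binary quadratic forms $q_2,\dots,q_5$ have no common zero, so they span a space of dimension $3$ or $2$. Hence there is either one such plane or a pencil of them.

(c) The lines of $Y$ through a given point are defined by three equations in $\BP^4$, so they form a family of dimension at least $1$. Letting the point move along $l$, we find an irreducible closed surface $Z\subset F$ of lines meeting $l$. For $m\in Z\setminus\{l\}$, the plane spanned by $l$ and $m$ cuts out a cycle $l+m+\tau(m)$. By the proof of (b), the locus where $\tau(m)=l$ has dimension at most $1$. Elsewhere $l$ and $\tau(m)$ span the plane, and so determine $m$. Thus $\tau:Z\dashrightarrow F$ is generically injective.

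A resolution $\widetilde Z$ of the graph of $\tau$ has two morphisms $p_1,p_2:\widetilde Z\to F$, both generically finite onto their images. The cycle $l+p_1(z)+p_2(z)$ is a plane section for general $z\in\widetilde Z$, hence for all $z$. The line bundles $p_1^*\CO_F(D)$ and $p_2^*\CO_F(D)$ are nef and big, so their intersection number is positive by the Hodge index theorem. Therefore $p_1^{-1}(D)$ meets $p_2^{-1}(D)$, and a common point gives $l_1$ and $l_2$.
\end{proof}

\begin{cor}\label{lines}
For every line $l\subset Y$ and every $k\geq0$, both $2^k[l]$ and $-2^k[l]$ lie in $S_2(D)$.
\end{cor}

\begin{proof}
By (a) and (b), each of these classes is congruent to $-[m]$ for some line $m$. Apply (c) to $m$.
\end{proof}

\subsection{Specialization}
We use two standard facts about a smooth projective family over a nonsingular base.
\begin{enumerate}
\item[(i)] The points over which a given cycle restricts to zero in the Chow group form a countable union of closed subsets \cite[Lemma 3.2]{Vbook}.
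\item[(ii)] A limit of rational curves is a connected curve with rational components \cite[Section II.2]{Kol}. In particular, every point of a uniruled divisor lies on a rational curve.
\end{enumerate}

\begin{lem}\label{special}
Let $\CY\subset\BP^5\times T$ be a family of nonsingular cubic $4$-folds $Y_s$ over a nonsingular connected curve, with Fano varieties $F_s$, and let $\alpha\in\CH^3(\CY)$. Suppose that for uncountably many $s$, the variety $F_s$ has Picard number $1$ and $\alpha_s\in S_i(Y_s)$ for some choice of uniruled divisor. Then for any point $0\in T$ and any uniruled divisor $D\subset F_0$, we have $\alpha_0\in S_i(Y_0)$.
\end{lem}

\begin{proof}
For each $s$ as in the hypothesis, there are lines $l_0,\dots,l_i\subset Y_s$ with
\begin{equation}\label{rel}
3[l_0]=h^3,\qquad\alpha_s=[l_1]+\dots+[l_i]+(\deg\alpha_s-i)[l_0],
\end{equation}
and rational curves $R_k\subset F_s$ through $l_k$ for $1\leq k\leq i$. By (i), such data are parametrized by countably many varieties over $T$, and one of these must dominate $T$. After replacing $T$ by a finite cover, we may assume that the data vary algebraically over a dense open subset. Taking closures extends the $l_k$ and $R_k$ to flat families over $T$, and \eqref{rel} holds on every fiber by (i).

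Let $g$ be the Pl\"ucker class. On a fiber of Picard number $1$, the hard Lefschetz theorem shows that the cohomology class of $R_k$ is a positive multiple of $g^3$. The same is then true on every fiber. On $F_0$ we have $g^3\cdot D>0$, so $R_k$ meets $D$. By (ii), the point $l_k\in R_k$ is rationally equivalent to a point of~$D$.
\end{proof}

\section{Rational curves of degree at most four}

\subsection{Numerical invariants}
Let $Y$, $C$, and $\CE$ be as in Theorem \ref{main}, and let $r\geq1$ be the length of $\CE$ at the generic point of $C$. Put
\[
b(n)=\lceil n^2/4\rceil+1,
\]
which takes the values $2,2,4,5$ for $n=1,2,3,4$.

We need two facts about $\CA_Y$. Its Serre functor is the shift $[2]$ by \cite[Section~4]{KM}. For a line $l$, the classes $\lambda_j=[\iota^*\CO_l(j)]$ satisfy
\[
\chi(\lambda_1,\lambda_1)=\chi(\lambda_2,\lambda_2)=-2,\qquad\chi(\lambda_1,\lambda_2)=\chi(\lambda_2,\lambda_1)=1
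\]
by \cite[Section 2]{AT}.

\begin{prop}\label{numerics}
Let $\CF=\iota^*\CE$.
\begin{enumerate}
\item[(a)] We have $c_3(\CF)\in2r[C]+\BZ h^3$.
\item[(b)] The number $d(\CF)$ is an integer, and $d(\CF)\geq b(re)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\CF=L_0L_1L_2\CE$, where the left mutation $L_k$ is given by the triangle
\begin{equation}\label{mut}
\CG\to L_k\CG\to\mathrm{RHom}(\CO_Y(k),\CG)\otimes\CO_Y(k)[1].
\end{equation}
So $c(\CF)$ is the product of $c(\CE)$ and integer powers of the classes $1+kh$. Since $c_1(\CE)=c_2(\CE)=0$ and $c_3(\CE)=2r[C]$ by \cite[Example~15.3.1]{Ful}, we obtain (a).

For (b), we first show that $\CF$ has no negative self-extensions. Suppose $\CG$ has cohomology only in degrees $\geq-j$. Then the last term of \eqref{mut} is a sum of objects $\CO_Y(k)[s]$ with $s\leq j+1$, and $L_k\CG$ has cohomology only in degrees $\geq-j-1$. Hence $\CF$ is an iterated extension of $\CE$ and objects $\CO_Y(k)[s]$ with $s\leq3$. For $p<0$ we have $\Ext^p(\CE,\CE)=0$ and
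\[
\Ext^p(\CE,\CO_Y(k)[s])=H^{4-s-p}(Y,\CE(-k-3))^\vee=0,
\]
because $4-s-p\geq2$. By adjunction, $\Ext^p(\CF,\CF)=\Ext^p(\CE,\CF)=0$ for $p<0$. Serre duality in $\CA_Y$ now gives
\[
d(\CF)=\dim\Hom(\CF,\CF)-\tfrac12\chi(\CF,\CF).
\]

The numerical class of a $1$-dimensional sheaf on $Y$ is determined by its degree and Euler characteristic. So $\CE$ is numerically equivalent to $n_1[\CO_l(1)]+n_2[\CO_l(2)]$ for integers $n_1,n_2$ with $n_1+n_2=re$, and
\[
-\tfrac12\chi(\CF,\CF)=n_1^2-n_1n_2+n_2^2=\tfrac14(re)^2+\tfrac34(n_1-n_2)^2.
\]
This is positive, so $\CF\neq0$ and $\dim\Hom(\CF,\CF)\geq1$. Part (b) follows.
\end{proof}

\begin{rmk}
In \cite{SY}, the vanishing of $\Ext^p$ outside $0\leq p\leq2$ is taken from Lemma~2.1 there. That lemma is stated for all objects of $\CA_Y$, where it fails because of shifts. This is why we have checked the vanishing for $\iota^*\CE$.
\end{rmk}

The set $S_i(Y)$ is stable under translation by $\BZ h^3$. Theorem \ref{main} is therefore a consequence of Proposition \ref{numerics} and the following statement, whose proof occupies the rest of the paper.

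\begin{prop}\label{cycles}
We have $2r[C]\in S_i(Y)$ for all $r\geq1$ and $i\geq b(re)$.
\end{prop}

\subsection{Reduction to a very general pair}
A very general cubic $4$-fold contains no plane, and its Fano variety has Picard number $1$; see \cite{BD} and \cite[Chapter~6]{Huy}. Its Fano variety also contains a uniruled divisor \cite[Proposition~4.4]{V2}. Call $(Y,C)$ \emph{good} if $Y$ has these three properties and if, for $e\geq3$, the curve $C$ lies in a nonsingular linear section $Y\cap\BP^e$.

Fix an $e$-dimensional linear space $\Lambda\subset\BP^5$ containing the given curve $C$. Let $B$ be the space of pairs $(u,f)$, where $u:\BP^1\hookrightarrow\Lambda$ is an embedding of degree $e$ and $f$ is a cubic form on $\BP^5$ with $u^*f=0$. For every $u$, the map
\[
u^*:H^0(\BP^5,\CO(3))\to H^0(\BP^1,\CO(3e))
\]
is surjective. This is clear for a rational normal curve. The only other case is a quartic of type $(1,3)$ on a nonsingular quadric surface $Q$, where it follows from $H^1(Q,\CO_Q(2,0))=0$. Thus $B$ is a vector bundle over the irreducible space of embeddings, and is irreducible.

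A very general point of $B$ is good. Indeed, this is ensured by countably many open conditions, so one example suffices. Take a very general cubic $4$-fold, a nonsingular hyperplane section, and a nonsingular cubic surface inside that section. The surface is a blow-up of $\BP^2$ at six points. Lines through two, one, or none of these points, and conics through two of them, give nonsingular rational curves of degrees $1,2,3,4$. A projective transformation moves the relevant $\BP^e$ to $\Lambda$.

Now join the given pair to a very general point of $B$ by a nonsingular connected curve $T\to B$, and delete the points of $T$ with singular cubic. All but countably many fibers are good. By Lemma \ref{special}, applied to $2r$ times the family of curves, it is enough to prove Proposition \ref{cycles} for good pairs.

From now on $(Y,C)$ is good and $D\subset F$ is a uniruled divisor. It is ample since $F$ has Picard number $1$, so Section \ref{seclines} applies. We first prove
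\begin{equation}\label{double}
2[C]\in S_{b(e)}(D).
\end{equation}

\subsection{Degrees one, two, and three}
For a line, \eqref{double} is contained in Corollary \ref{lines}. A conic is residual to a line $l$ in a plane section, so
\[
2[C]\equiv-2[l]\in S_2(D).
\]

A twisted cubic $C$ lies on a nonsingular cubic surface $X\subset Y$. By adjunction $C^2=1$ on $X$, so $[C]-h|_X$ has square $-2$ and is orthogonal to $h|_X$. Such classes form the root system $E_6$, whose Weyl group is transitive on roots and permutes the classes of the $27$ lines \cite[Section~8.2]{Dol}. The difference of two skew lines is a root. Hence $[C]-h|_X=[l]-[l']$ for two lines $l,l'\subset X$, and Corollary \ref{lines} gives
\[
2[C]\equiv2[l]-2[l']\in S_4(D).
\]

\subsection{Degree four}
A quartic $C$ lies in a nonsingular cubic $3$-fold $V\subset Y$. We recall the classical results of Clemens--Griffiths, Murre, and Beauville; see \cite{CG} and \cite[Corollary~5.3.16]{Huy}. The lines in $V$ form a nonsingular connected projective surface $F_V\subset F$, whose Albanese variety $J$ has dimension $5$. The degree $0$ part of $\CH_1(V)$ is isomorphic to $J$ in such a way that
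\[
a:F_V\to J,\qquad l\mapsto[l]-[l_*]
\]
is the Albanese map with base point $l_*$.

\begin{lem}\label{five}
Every class of degree $5$ in $\CH_1(V)$ is the sum of five lines belonging to $D$.
\end{lem}

\begin{proof}
The set $D\cap F_V$ contains the support of an effective ample divisor $R$ of~$F_V$. Let $W\subsetneq J$ be an irreducible closed subvariety, and let $K\subsetneq J$ be its stabilizer under translation. Since $a(F_V)$ contains $0$ and generates $J$, the map $F_V\to J/K$ is not constant. A general hyperplane section of $J/K$ then pulls back to a nonzero effective divisor, which has positive intersection with $R$. So some irreducible component $R'$ of $R$ is not contracted in $J/K$. The translates of $W$ by the points of $a(R')$ are not all equal, whence
\[
\dim(W+a(R'))=\dim W+1.
\]
Starting from $W=\{0\}$, we reach $J$ in five steps. Thus for $\gamma$ of degree $5$ we can write $\gamma-5[l_*]=a(l_1)+\dots+a(l_5)$ with $l_1,\dots,l_5\in R$.
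\end{proof}

The class $2[C]-(h|_V)^2$ has degree $8-3=5$. Applying Lemma \ref{five} and pushing forward to $Y$, we get $2[C]\in S_5(D)$. This completes the proof of~\eqref{double}.

\subsection{Arbitrary multiplicity}

\begin{proof}[Proof of Proposition \ref{cycles}]
By \eqref{add} and the inclusion $S_i(D)\subset S_i(Y)$, it remains to show that $2r[C]\in S_j(D)$ for some $j\leq b(re)$.

Suppose $e\geq2$. By \eqref{double} we can take $j=r\,b(e)$. This equals $b(re)$ when $r=1$. When $r\geq2$, the inequality $b(e)\leq e^2/2$, valid for $e=2,3,4$, gives
\[
j\leq re^2/2\leq r^2e^2/4<b(re).
\]

Suppose $e=1$. Then $2r[C]$ is a sum of $\lceil r/2\rceil$ terms, each equal to $2[C]$ or $4[C]$. By Corollary \ref{lines} we can take $j=2\lceil r/2\rceil$. We have $r^2/4+1\geq r$, with strict inequality for odd $r$, and so $j\leq b(r)$.
\end{proof}

This proves Theorem \ref{main}.

\end{document}
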